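\documentclass{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Qp}{\mathbb{Q}_+}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\wand}{\mathbin{-\mkern-6mu\ast}}
\newcommand{\Cr}{\mathsf{r}}
\newcommand{\Cs}{\mathsf{s}}
\newcommand{\Ca}{\mathsf{a}}
\newcommand{\Cb}{\mathsf{b}}
\newcommand{\Cj}{\mathsf{j}}
\newcommand{\Ce}{\mathsf{e}}

\begin{document}

\title[Laws of Convolution]{Laws of Convolution: Partial Monoids, Incompleteness of Bunched Implications and Undecidable Representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

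\begin{abstract}
Convolution over ordered partial monoids provides the resource semantics of the logic of bunched implications (BI). Convolution over relational monoids satisfies the same axioms, but not the same laws. We prove that it is undecidable whether the convolution algebra of a finite abelian relational monoid satisfies the laws of partial monoids. In particular BI is incomplete for its resource semantics, contrary to published completeness theorems, and we give an explicit counterexample. Every complete set of axioms needs unboundedly many variables and infinitely many non-canonical laws, and no set of first-order conditions on ternary relations corresponds to it. These results require only meet, join, convolution and one residual. They extend to total and non-abelian monoids, and to weights in linearly ordered quantales.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

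Logics of resources and of time compose two predicates by cutting an object in two. If the objects form a partial monoid $S$, and if $f$ and $g$ map $S$ into a quantale, this composition is the convolution
\[
(f\ast g)\,x=\bigsqcup_{x=y\cdot z} f\,y\cdot g\,z .
\]
For boolean values it is separating conjunction when $S$ consists of heaps, and chop when $S$ consists of intervals~\cite{DHS16}. For ordered abelian monoids it yields the resource semantics with which O'Hearn and Pym introduced the logic of bunched implications, BI~\cite{OP99}.

Dongol, Hayes and Struth~\cite{DHS21} replace the equation $x=y\cdot z$ by a ternary relation. They show that a few first-order conditions on this relation suffice to make the functions a quantale, so that relational monoids and partial monoids give algebras of the same kind. Most applications, however, come from partial monoids, and the algebra is meant for reasoning about these. One therefore wants to know whether the abstraction loses anything. Do the algebraic axioms yield all laws of convolution over partial monoids? If not, can finitely many further axioms, or further first-order conditions on the relation, capture the missing ones?

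For BI the first question is the completeness problem for its resource semantics. BI is complete for ordered ternary frames~\cite{DP19}, and its fragment without disjunction and falsity is complete for ordered monoids~\cite{POY04}. Completeness has also been stated for ordered monoids when only falsity is omitted~\cite{Pym02}, and for ordered partial monoids in the full language~\cite{GMP05}. The decidability claim of the last paper has recently been refuted~\cite{GJKR26}, but that refutation applies to the relational and the monoidal semantics alike and does not separate them.

We answer both questions negatively. Our main result is that no algorithm decides, given a finite abelian relational monoid, whether its convolution algebra satisfies the laws of partial monoids, or whether it is a bounded morphic image of a partial monoid (Theorem~\ref{thm:main} and Corollary~\ref{cor:rep}). Hence no finite list of axioms or of conditions on the relation, even of higher order, closes the gap. The theorem holds for every signature between meet, join, convolution and one residual on the one hand and boolean BI on the other. It holds whether the monoids are ordered or not, partial or total, abelian or not.

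After fixing these variants (Section~\ref{sec:laws}), we express Ramsey's theorem for triangles by laws of convolution. One of them is a sequent in three variables that is valid in the resource semantics and unprovable in BI, which refutes both completeness statements just mentioned (Section~\ref{sec:schur}). A representation of the countermodels over the rationals (Section~\ref{sec:graphs}) then shows that every axiomatisation needs unboundedly many variables and infinitely many non-canonical laws, and that even infinitely many first-order conditions do not suffice (Section~\ref{sec:axioms}). The second part of the article associates a finite relational monoid with a set of tiles (Section~\ref{sec:tiles}), builds a separation algebra from tilings of the plane (Section~\ref{sec:construction}) and derives the main theorem (Section~\ref{sec:main}). Finally, the results are transferred to quantitative convolution algebras (Section~\ref{sec:weights}).

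The closest earlier result is Jipsen's theorem that the variety generated by the complex algebras of semigroups, commutative or partial ones included, is not finitely based~\cite{Jip04}. It is also known that boolean BI distinguishes relational, partial and total monoids~\cite{LG10}, and that it cannot define functionality~\cite{BV14}. These results concern languages with boolean negation, which BI lacks. Without negation, disjunction is known to destroy completeness for the semilattice semantics of relevance logic~\cite{Urq72}, and algebras of binary relations with meet, join and a residual are not finitely axiomatisable~\cite{HM11}.

Our methods come from algebraic logic. Sections~\ref{sec:schur}--\ref{sec:axioms} adapt Monk's use of Ramsey's theorem~\cite{Mon69}, J\'onsson's argument about numbers of variables~\cite{Jon91}, and the use of Erd\H{o}s graphs by Hirsch, Hodkinson and Venema~\cite{HH02,HV05}. The main theorem is a counterpart of Hirsch and Hodkinson's theorem that representability of finite relation algebras is undecidable~\cite{HH01}, and we borrow from it the idea of running many tilings side by side. Their representations are non-abelian and have converses, so a different construction is needed here.

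\section{Relational Monoids, Resource Semigroups and Their Laws}\label{sec:laws}

This section introduces the two kinds of models that we compare and the sets of laws to which our results apply. For a ternary relation $R$ we write $x\in y\cdot z$ in place of $R\,x\,y\,z$, and we extend $\cdot$ to sets by taking unions.

\begin{defi}
A \emph{relational monoid}~\cite{DHS21} is a set $X$ with a ternary relation and a set $\xi$ of units such that $(x\cdot y)\cdot z=x\cdot(y\cdot z)$ and $\xi\cdot x=\{x\}=x\cdot\xi$ for all $x,y,z\in X$.
\begin{itemize}
\item It is \emph{abelian} if $x\cdot y=y\cdot x$ always holds.
\item It is a \emph{partial monoid} if each $x\cdot y$ has at most one element, written $xy$.
\item A \emph{separation algebra}~\cite{COY07} is an abelian partial monoid with a single unit $1$ in which $xy=xz$ implies $y=z$.
\end{itemize}
\end{defi}

We identify the boolean convolution algebra $\B^X$ with the powerset of $X$. It carries the boolean operations $\sqcap,\sqcup,\to,0,\top$, the unit $\id=\xi$, and
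\[
f\ast g=f\cdot g,\qquad f\backslash g=\{z\mid f\cdot z\subseteq g\},\qquad g/f=\{y\mid y\cdot f\subseteq g\}.
\]
If $X$ is abelian, then $\B^X$ is a \emph{boolean BI-algebra}, that is, a boolean algebra with a residuated abelian monoid operation. Both BI and boolean BI are sound for such algebras~\cite{POY04}.

\begin{defi}
A \emph{resource semigroup} is a set $S$ with a preorder and a partial product such that
\begin{itemize}
\item if one of $(xy)z$ and $x(yz)$ is defined, then both are and they are equal;
\item if $x\le x'$, $y\le y'$ and $x'y'$ is defined, then $xy$ is defined and $xy\le x'y'$.
\end{itemize}
\end{defi}

The upward closed subsets of $S$ form a Heyting algebra $\Up(S)$, on which
\begin{align*}
f\ast g&=\{x\mid yz\le x\text{ for some }y\in f\text{ and }z\in g\},\\
f\backslash g&=\{z\mid yz\in g\text{ whenever }y\in f\text{ and }yz\text{ is defined}\},
\end{align*}
and $g/f$ is defined symmetrically. If $S$ has units, then $\id$ is their upward closure. Abelian resource semigroups with a unit constitute the \emph{resource semantics} of BI, total in~\cite{OP99} and partial in~\cite{GMP05}. A partial monoid $S$ is a resource semigroup with the discrete order, and then $\Up(S)=\B^S$.

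\begin{defi}\label{def:theory}
A \emph{law} is an inequality between terms built from variables and the operations above. It is \emph{simple} if it uses only $\sqcap$, $\sqcup$, $\ast$ and $\backslash$, and applies $\backslash$ only to joins of variables. A set $\Lambda$ of laws is a \emph{resource theory} if
\begin{enumerate}
\item it contains every simple law that holds in $\Up(S)$ for all resource semigroups $S$, and
\item it holds in $\B^S$ for all separation algebras $S$, or it holds in $\B^S$ for all total abelian monoids $S$.
\end{enumerate}
\end{defi}

\begin{exa}
Take a class of resource semigroups that contains all separation algebras or all total abelian monoids, and a signature for it that includes $\sqcap,\sqcup,\ast,\backslash$. The laws of this class form a resource theory. Instances are the laws of all partial monoids, the sequents of BI valid in either version of the resource semantics, and the sequents of boolean BI valid in all separation algebras.\qed
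\end{exa}

An \emph{axiomatisation} of $\Lambda$ is a subset $\Sigma\subseteq\Lambda$ such that every boolean BI-algebra that satisfies $\Sigma$ satisfies $\Lambda$. This grants all axioms of boolean BI for free. Our negative results therefore apply all the more to axiomatisations over BI or the distributive Lambek calculus.

Laws are transferred between models by the following standard maps.

\begin{defi}
A surjection $c:X\to Y$ between relational monoids is a \emph{bounded morphism} if
\begin{itemize}
\item $x$ is a unit if and only if $c\,x$ is;
\item $x_1\in x_2\cdot x_3$ implies $c\,x_1\in c\,x_2\cdot c\,x_3$;
\item if $y_1\in y_2\cdot y_3$ and $c\,x_i=y_i$ for some $i$, then $x_i$ can be completed to a triple $x_1\in x_2\cdot x_3$ with $c\,x_k=y_k$ for all $k$.
\end{itemize}
We then call $Y$ an \emph{image} of $X$, and $c\,x$ the \emph{colour} of $x$.
\end{defi}

\begin{lem}\label{lem:embed}
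If $c:X\to Y$ is a bounded morphism, then $f\mapsto f\circ c$ embeds $\B^Y$ into $\B^X$.
\end{lem}
\begin{proof}
The map is injective and preserves $\id$ and the pointwise operations. The value of a convolution or residual at $x$ is a supremum or infimum over the triples that have $x$ in a given place, and $c$ maps these onto the triples that have $c\,x$ in that place.
\end{proof}

\section{Schur Laws and the Incompleteness of BI}\label{sec:schur}

In a partial monoid, each factor $x_i\cdots x_j$ of a product is a single element, whatever the bracketing. In a relational monoid it may change with the bracketing. The following laws detect this difference.

\begin{defi}
For $N\ge1$ let $m$ be least such that every colouring of the two-element subsets of $\{0,\dots,m\}$ with $N$ colours has a monochromatic triangle. It exists by Ramsey's theorem. Put
\[
C=\bigsqcup_{l=1}^N p_l,\qquad E=C\sqcap(C\backslash C),\qquad D=\bigsqcup_{l=1}^N \bigl(p_l\sqcap(p_l\ast p_l)\bigr).
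\]
With powers taken with respect to $\ast$, the \emph{Schur law} $\sigma_N$ is
\[
E^m\le D\sqcup(C\ast D)\sqcup(D\ast C)\sqcup(C\ast D\ast C).
\]
\end{defi}

\begin{lem}\label{lem:schur}
The Schur laws hold in $\Up(S)$ for every resource semigroup $S$. Hence they belong to every resource theory.
\end{lem}
\begin{proof}
Let $w\in E^m$. Then $x_1\cdots x_m\le w$ for some $x_1,\dots,x_m\in E$. For $0\le i<j\le m$ the product $x_{ij}=x_{i+1}\cdots x_j$ is defined. It lies in $C$, because its first factor does and the others lie in $C\backslash C$. Colour $\{i,j\}$ with some $l$ for which $x_{ij}\in p_l$, and let $i<j<k$ be a monochromatic triangle. Then $x_{ik}=x_{ij}x_{jk}\in D$. Since $x_{0i}\,x_{ik}\,x_{km}\le w$, where empty factors are omitted, $w$ lies in the right-hand side. Finally, $\sigma_N$ is simple.
\end{proof}

Countermodels are obtained from graphs. A \emph{graph} is a non-empty set with a symmetric adjacency relation; loops are allowed. It is \emph{$N$-colourable} if it is the union of $N$ sets that contain no edge or loop. It is \emph{linked} if any two vertices, not necessarily distinct, have a common neighbour.

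\begin{defi}
For a linked graph $\Gamma$, let $X_\Gamma$ consist of the vertices of $\Gamma$ and a new unit. For vertices $y$ and $z$, let $y\cdot z$ be the set of vertices $x$ such that at least one of $xy$, $xz$ and $yz$ is an edge.
\end{defi}

\begin{lem}\label{lem:graph}
$X_\Gamma$ is an abelian relational monoid. If $\Gamma$ is $N$-colourable, then $\sigma_N$ fails in $\B^{X_\Gamma}$.
\end{lem}
\begin{proof}
Let $x,y,z,w$ be vertices and $u$ a common neighbour of $x$ and $w$. Then $u\in x\cdot y$ and $w\in u\cdot z$. Thus $(x\cdot y)\cdot z=\Gamma$, and $x\cdot(y\cdot z)=\Gamma$ by commutativity. Now let $p_1,\dots,p_N$ be the colour classes. Then $C$, $E$ and $E^m$ equal $\Gamma$, whereas $D$ is empty.
\end{proof}

\begin{thm}\label{thm:bi}
BI is incomplete for its resource semantics, partial or total, already in the fragment with $\wedge$, $\vee$, $\ast$ and $\wand$. The sequent $\sigma_3$ is valid, but not provable even in boolean BI.
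\end{thm}
\begin{proof}
Validity is Lemma~\ref{lem:schur}. The triangle $K_3$ is linked and $3$-colourable, so $\sigma_3$ fails in the boolean BI-algebra $\B^{X_{K_3}}$.
\end{proof}

\begin{exa}
For three colours $m=16$. With $C=p_1\vee p_2\vee p_3$, the same argument therefore shows that
\[
\bigl(C\wedge(C\wand C)\bigr)^{16}\ \vdash\ \top\ast\bigvee_{l=1}^3\bigl(p_l\wedge(p_l\ast p_l)\bigr)
\]
is valid and unprovable. The countermodel has a unit and three further elements, among which $x\in y\cdot z$ holds unless $x=y=z$.\qed
\end{exa}

\section{Graph Monoids as Images of the Rationals}\label{sec:graphs}

We next show that $X_\Gamma$ satisfies any given law of partial monoids once $\Gamma$ needs sufficiently many colours. Let $\Qp$ be the additive monoid of non-negative rationals. It is both a separation algebra and a total abelian monoid, so every resource theory holds in $\B^{\Qp}$.

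\begin{lem}\label{lem:rational}
Let $\Gamma$ be a finite graph and $\Delta$ a set of pairwise adjacent vertices, each with a loop. If any two vertices of $\Gamma$ have a common neighbour in $\Delta$, then $X_\Gamma$ is an image of $\Qp$.
\end{lem}
\begin{proof}
We send $0$ to the unit and colour the positive rationals with vertices, finitely many at a time. A \emph{sum} is a triple $(p,q,p+q)$ of positive rationals. We maintain two conditions.
\begin{itemize}
\item[(1)] In every fully coloured sum, two entries have adjacent colours.
\item[(2)] If two entries of a sum have colours outside $\Delta$, the third is coloured.
\end{itemize}
Any uncoloured point may be given a colour in $\Delta$. Indeed, by (2), a sum that thereby becomes fully coloured has two entries with colours in $\Delta$.

Now let $g$ be coloured, and let $y,z$ be vertices such that two of $c\,g,y,z$ are adjacent. We need points $x,x'$ of colours $y,z$, once with $x'=g-x$ and once with $x'=g+x$. In either case let $F$ be the set of points coloured so far. Choose $x$ such that $x$ and $x'$ are positive, distinct and outside $F$, and such that the only sums within $F\cup\{x,x'\}$ that involve $x$ or $x'$ are those expressing the required equation. Each unwanted coincidence excludes at most one value of $x$, so this is possible. Give $x$ and $x'$ the colours $y$ and $z$. Let $v\in\Delta$ be a common neighbour of $y$ and $z$, and give colour $v$ to every uncoloured point that forms a sum with $x$ or $x'$ and an element of $F\cup\{x,x'\}$. This restores (2).

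For (1), consider a sum that has become fully coloured. If it contains no point that has just received the colour $v$, it consists of $g,x,x'$. Otherwise it also contains $x$ or $x'$, whose colours are adjacent to $v$, or it has a second entry with a colour in $\Delta$, by (2) for $F$. So (1) holds.

There are countably many requirements of these two kinds. Treating them in turn yields a bounded morphism. It is onto because every vertex $y$ occurs in some requirement.
\end{proof}

\begin{lem}\label{lem:vars}
Let $n\ge1$ and $N>2^n$. Every law of $\B^{\Qp}$ in at most $n$ variables holds in $\B^{X_{K_N}}$, where $K_N$ is the complete loopless graph on $N$ vertices.
\end{lem}
\begin{proof}
Given a valuation, identify vertices that belong to the same variables. In the quotient graph $\Gamma$, distinct classes are adjacent, and a class has a loop precisely if it has more than one element. Such a class exists, and Lemma~\ref{lem:rational} applies with $\Delta$ consisting of it. So the law holds in $\B^{X_\Gamma}$.

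The quotient map $X_{K_N}\to X_\Gamma$ is a bounded morphism: unless three classes are all the same singleton, any representative of one of them can be completed to three representatives that are not all equal. The valuation factors through this map, so Lemma~\ref{lem:embed} gives the claim.
\end{proof}

For a graph $\Gamma$, let $3\Gamma$ consist of three disjoint copies of $\Gamma$ together with all edges between different copies. It is linked, and it is $3N$-colourable if $\Gamma$ is $N$-colourable.

\begin{lem}\label{lem:filter}
If $\Gamma$ is not $2^n$-colourable, then every law of $\B^{\Qp}$ with at most $n$ subterms holds in $\B^{X_{3\Gamma}}$.
\end{lem}
\begin{proof}
Given a valuation, identify vertices that lie in the same copy of $\Gamma$ and belong to the same subterms of the law. Let two classes be adjacent if some of their members are. This gives a finite graph $\Gamma'$ and a surjection $c:X_{3\Gamma}\to X_{\Gamma'}$, and the relation of $X_{\Gamma'}$ is the image of that of $X_{3\Gamma}$.

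Under the image valuation, each subterm evaluates to the image of its former value. This follows by induction, since these values are unions of classes. The boolean operations and $\id$ are immediate. Further, $c\,x\in c[f]\ast c[g]$ holds if and only if some member of the class of $x$ lies in $f\ast g$, hence if and only if $x$ does. Likewise $c\,z\notin c[f]\backslash c[g]$ holds if and only if some member of the class of $z$ lies outside $f\backslash g$, hence if and only if $z$ does.

Since $\Gamma$ is not $2^n$-colourable, each copy contains a class with a loop. Let $\Delta$ consist of one such class from each copy. Any two vertices of $\Gamma'$ miss one of the copies, so Lemma~\ref{lem:rational} applies. The law therefore holds in $\B^{X_{\Gamma'}}$, and hence under the given valuation.
\end{proof}

\section{Axiomatisability and Correspondence}\label{sec:axioms}

These lemmas limit the ways in which Theorem~\ref{thm:bi} can be repaired. The ultrafilters of a boolean BI-algebra $A$ form a relational monoid $A_+$, in which $x\in y\cdot z$ holds if $f\ast g\in x$ for all $f\in y$ and $g\in z$. A law is \emph{canonical} if it holds in $\B^{A_+}$ whenever it holds in $A$. Sahlqvist laws are canonical and correspond to first-order conditions.

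We use two facts about graphs. Erd\H{o}s~\cite{Erd59} has shown that there are finite loopless graphs whose girth and chromatic number are both arbitrarily large. Hodkinson and Venema~\cite{HV05} have shown that for each $s\ge2$ there are finite loopless graphs $H_0,H_1,\dots$ and surjective homomorphisms $\pi_i:H_{i+1}\to H_i$ such that
\begin{itemize}
\item $H_i$ has chromatic number $s$ and no odd cycle of length at most $i$;
\item every neighbour of $\pi_i\,x$ is the image of a neighbour of $x$.
\end{itemize}

\begin{thm}\label{thm:axioms}
Let $\Lambda$ be a resource theory or, more generally, any set of laws of $\B^{\Qp}$ that contains the Schur laws.
\begin{enumerate}
\item No axiomatisation of $\Lambda$ uses a bounded number of variables per law.
\item No set of first-order sentences defines the class of abelian relational monoids $X$ for which $\B^X$ satisfies $\Lambda$.
\item Every axiomatisation of $\Lambda$ contains infinitely many non-canonical laws.
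\end{enumerate}
\end{thm}
\begin{proof}
(a) For $N>2^n$, the algebra $\B^{X_{K_N}}$ satisfies all members of $\Lambda$ in $n$ variables by Lemma~\ref{lem:vars}. It refutes $\sigma_N$ by Lemma~\ref{lem:graph}.

(b) Let $\Gamma_k$ be a disjoint union of finite loopless graphs of girth greater than $k$ and unbounded chromatic number. By Lemma~\ref{lem:filter}, each $X_{3\Gamma_k}$ belongs to the class. A non-principal ultraproduct of these is $X_{3\Gamma}$, where $\Gamma$ is the ultraproduct of the $\Gamma_k$. This graph has no cycles and is thus $2$-colourable, so $\sigma_6$ fails. The class is therefore not closed under ultraproducts.

(c) Suppose that an axiomatisation $\Sigma$ has only finitely many non-canonical members. By Lemma~\ref{lem:filter} there is $k\ge2$ such that these hold in $\B^{X_{3\Gamma}}$ whenever $\Gamma$ has chromatic number $k$. By compactness, a finite $\Sigma_0\subseteq\Sigma$ implies $\sigma_{3k}$ in boolean BI-algebras. Let $n$ bound the number of subterms of its members, take the graphs $H_i$ for some $s>2^n$, and let $\Gamma_i$ be the disjoint union of $H_i$ and $K_k$.

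The maps $\pi_i$, extended by the identity on $K_k$, induce maps $X_{3\Gamma_{i+1}}\to X_{3\Gamma_i}$. These are bounded morphisms: to lift a triple, lift an edge between two of its entries, starting from the prescribed vertex if it lies on that edge, and choose any remaining entry freely. The algebras $\B^{X_{3\Gamma_i}}$ thus form a chain. Its union $A$ satisfies $\Sigma_0$ by Lemma~\ref{lem:filter}.

The structure $A_+$ is the inverse limit of the $X_{3\Gamma_i}$. If a triple has an edge at every level, then one of its three pairs is an edge at infinitely many levels, hence at all. So $A_+=X_{3\Gamma}$, where $\Gamma$ is the disjoint union of $K_k$ and the inverse limit of the $H_i$. This limit has no odd cycles, so $\Gamma$ has chromatic number $k$. Now $\B^{A_+}$ satisfies the canonical members of $\Sigma_0$ because $A$ does, and the others by the choice of $k$. Yet it refutes $\sigma_{3k}$, a contradiction.
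\end{proof}

\begin{exa}
The length map is a bounded morphism onto $\Qp$ from the partial monoid of closed rational intervals under fusion. Theorem~\ref{thm:axioms} therefore applies to the laws of any class of incidence algebras in the sense of~\cite{DHS21}, with boolean values, that includes the one over $\mathbb{Q}$.\qed
\end{exa}

\section{Tile Monoids and Grid Laws}\label{sec:tiles}

We now prepare for the main theorem. A \emph{tile set} is a finite non-empty set $T$ with relations $H,V\subseteq T\times T$. A \emph{tiling} is a map $\tau:\mathbb{Z}^2\to T$ such that
\[
(\tau(i,j),\tau(i+1,j))\in H\qquad\text{and}\qquad(\tau(i,j),\tau(i,j+1))\in V
\]
for all $i,j$. By compactness, a tiling exists if and only if all finite squares can be tiled. Whether it exists is undecidable~\cite{Ber66}. We call $T$ \emph{serial} if every tile has an $H$-predecessor and a $V$-predecessor.

\begin{defi}\label{def:tilemonoid}
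For a serial tile set $T$, let $Z$ consist of
\begin{itemize}
\item the tiles $t\in T$,
\item the \emph{basic} colours $\Cr,\Cs,\Ca,\Cb$,
\item the \emph{compound} colours $[yd]$ for $y\in\{\Cr,\Cs\}$ and $d\in\{\Ca,\Cb\}$,
\item one further colour $\Cj$.
\end{itemize}
The \emph{tile monoid} $Y_T$ consists of $Z$ and a unit $\Ce$. Its product is commutative, with
\begin{gather*}
\Cr\cdot\Cs=T,\qquad \Cr\cdot\Ca=\{\Cr,[\Cr\Ca]\},\qquad \Cs\cdot\Cb=\{\Cs,[\Cs\Cb]\},\\
\Cr\cdot\Cb=\{[\Cr\Cb]\},\qquad \Cs\cdot\Ca=\{[\Cs\Ca]\},\\
t\cdot\Ca=Z-\{t'\in T\mid (t,t')\notin H\},\qquad
t\cdot\Cb=Z-\{t'\in T\mid (t,t')\notin V\},
\end{gather*}
and $y\cdot z=Z$ for all other $y,z\in Z$.
\end{defi}

Intuitively, elements of colours $\Cr$ and $\Cs$ are points on the two axes of a grid, elements of colours $\Ca$ and $\Cb$ are steps along these axes, and the product of two points on different axes carries a tile. The compound colours record the few other products that constrain tiles.

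\begin{lem}\label{lem:tileassoc}
$Y_T$ is an abelian relational monoid.
\end{lem}
\begin{proof}
It suffices to show that $(x\cdot y)\cdot z=Z$ for all $x,y,z\in Z$. This is clear if $x\cdot y$ contains a compound colour. Otherwise $x\cdot y=T$, and $T\cdot z=Z$ holds by definition, or by seriality if $z\in\{\Ca,\Cb\}$.
\end{proof}

Associativity thus requires almost nothing of $T$. The laws of partial monoids require a tiling.

\begin{lem}\label{lem:grid}
If the serial tile set $T$ has no tiling, then some simple law holds in $\Up(S)$ for all resource semigroups $S$ and fails in $\B^{Y_T}$.
\end{lem}
\begin{proof}
Choose $n$ such that $\{0,\dots,n\}^2$ cannot be tiled. Take variables $r,a,b$ and $p_t$ for $t\in T$, let $P=\bigsqcup_t p_t$, and put
\begin{gather*}
\alpha_0=r,\qquad \alpha_{i+1}=r\sqcap(a\ast\alpha_i),\qquad
\beta_0=r\backslash P,\qquad \beta_{j+1}=(r\backslash P)\sqcap(\beta_j\ast b),\\
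M=\bigsqcup_{(t,t')\notin H}\bigl(p_{t'}\sqcap(a\ast p_t)\bigr)\ \sqcup\bigsqcup_{(t,t')\notin V}\bigl(p_{t'}\sqcap(p_t\ast b)\bigr).
\end{gather*}
Here $M$ has at least one joinand, since $T$ has no tiling. With zeroth powers omitted, the \emph{grid law} is
\[
\alpha_n\ast\beta_n\le\bigsqcup_{0\le i,j\le n}a^i\ast M\ast b^j.
\]

Let $w\in\alpha_n\ast\beta_n$ in $\Up(S)$. There are $u_i\in r$, $v_j\in r\backslash P$, $a_i\in a$ and $b_j\in b$ such that $u_nv_n\le w$, $a_iu_i\le u_{i+1}$ and $v_jb_j\le v_{j+1}$. Hence, for all $i,j\le n$, the product in
\[
a_{n-1}\cdots a_i\,u_iv_j\,b_j\cdots b_{n-1}\le w
\]
is defined and the inequality holds. It thus suffices to show that some $u_iv_j$ lies in $M$. Each $u_iv_j$ lies in $P$, say in $p_{\tau(i,j)}$, and $\tau$ does not tile the square. If $(\tau(i,j),\tau(i+1,j))\notin H$, then $u_{i+1}v_j\in M$, because $a_i(u_iv_j)\le u_{i+1}v_j$. A violation of $V$ is symmetric.

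In $\B^{Y_T}$, let $r,a,b,p_t$ be the singletons of $\Cr,\Ca,\Cb,t$. Then $\Cr\in\alpha_n$ and $\Cs\in\beta_n$, so the left-hand side includes $T$. But $M$ is empty.
\end{proof}

\section{Separation Algebras from Tilings}\label{sec:construction}

This section proves a converse of Lemma~\ref{lem:grid}. Throughout, every tile of $T$ is assumed to occur in some tiling, so that $T$ is serial.

A single grid does not map onto $Y_T$ by a bounded morphism. For instance, an element of colour $t$ must have right neighbours of all colours allowed by $H$, and every element of colour $\Cj$ must factor in all ways allowed by $Y_T$. We add such witnesses one at a time, and have to ensure that the products they create can still be coloured.

A separation algebra is \emph{disjoint} if $uu$ is defined only for $u=1$. In that case $uv=1$ implies $u=v=1$, since $u(uv)$ is defined. We say that $u$ \emph{divides} $g$ if $g=uv$ for some $v$.

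\begin{defi}
Let $S$ be a disjoint separation algebra, let $1\neq g\in S$, and let $x,x'$ be new symbols.
\begin{enumerate}
\item The \emph{splitting} of $S$ at $g$ has new elements $xu$ and $x'u$ for all $u\in S$ such that $gu$ is defined. Its new products are
\[
(xu)\,v=x(uv),\qquad (x'u)\,v=x'(uv),\qquad (xu)(x'v)=guv,
\]
each defined precisely if $guv$ is defined in $S$.
\item The \emph{extension} of $S$ at $g$ has new elements $xu$ for all $u\in S$ that divide $g$. Its new products are $(xu)\,v=x(uv)$, defined precisely if $uv$ is defined and divides $g$.
\end{enumerate}
Products are made commutative, those within $S$ are unchanged, and there are no others. We write $x$ and $x'$ for $x1$ and $x'1$.
\end{defi}

\begin{lem}\label{lem:free}
Splittings and extensions are disjoint separation algebras. In an extension, $xg$ has no product with any element other than $1$.
\end{lem}
\begin{proof}
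Consider three elements, at least one of them new, whose parts in $S$ are $u,v,w$. In a splitting, their product in any bracketing is defined precisely if neither new symbol occurs twice and $guvw$ is defined. The only case that needs comment is $((xu)(x'v))(xw)$ and its symmetric variants. It would require $gg$ to be defined, which disjointness excludes. In an extension, the product is defined precisely if $x$ occurs once and $uvw$ is defined and divides $g$. In both cases its value is independent of the bracketing.

A product and one factor determine which new symbol, if any, occurs in the other factor, so cancellation follows from cancellation in $S$. No new element has a square. Finally, if $gv$ divides $g$, then $v$ divides $1$ by cancellation, whence $v=1$.
\end{proof}

The stages of the construction carry the following data.

\begin{defi}\label{def:approx}
An \emph{approximation} is a finite disjoint separation algebra $S$ with a colouring $c:S\to Y_T$ in which $1$ is the only element of colour $\Ce$. Every element of colour $\Cr$ or $\Cs$ has an \emph{address} $(\mu,i)$, consisting of a \emph{name} $\mu$ and an integer $i$, and a tiling $\tau_{\mu\nu}$ is given for each ordered pair of names in use. For $u$ of colour $\Cr$ with address $(\mu,i)$ and $v$ of colour $\Cs$ with address $(\nu,j)$, put $\tau(u,v)=\tau_{\mu\nu}(i,j)$. We require the following whenever the products shown are defined.
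\begin{itemize}
\item[(A1)] $c(uv)\in c\,u\cdot c\,v$.
\item[(A2)] If $u$ and $uv$ have colour $\Cr$, $v$ has colour $\Ca$ and $u$ has address $(\mu,i)$, then $uv$ has address $(\mu,i+1)$. The same holds for $\Cs$ and $\Cb$.
\item[(A3)] If $c\,u=\Cr$ and $c\,v=\Cs$, then $c(uv)=\tau(u,v)$.
\item[(A4)] An element of colour $[yd]$ has at most one factorisation $uv$ with $c\,u=y$ and $c\,v=d$. We call it \emph{pending} if it has none.
\item[(A5)] For each pending $h$ there is at most one $v$ of basic colour such that $c(hv)$ is a tile.
\end{itemize}
\end{defi}

A \emph{task} consists of an element $g\neq1$ and colours $y,z\in Z$, and is of one of two kinds. A \emph{splitting task} has $c\,g\in y\cdot z$, and is met if $g=uv$ for some $u,v$ with $c\,u=y$ and $c\,v=z$. An \emph{extension task} has $z\in y\cdot c\,g$, and is met if $c\,u=y$ and $c(ug)=z$ for some $u$.

\begin{lem}\label{lem:step}
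Consider an unmet task in an approximation, other than an extension task at a pending element. The approximation can be enlarged to one in which the task is met.
\end{lem}
\begin{proof}
For a splitting task, split at $g$ and put $c\,x=y$ and $c\,x'=z$. For an extension task, extend at $g$ and put $c\,x=y$ and $c(xg)=z$. These two new elements are called \emph{prescribed}. The \emph{prescribed product} is that of $x$ with $x'$ or with $g$, respectively. We use two symmetries freely. One exchanges $x$ and $x'$. The other exchanges $\Cr,\Ca,H$ with $\Cs,\Cb,V$ and transposes the tilings. The letter $d$ ranges over $\{\Ca,\Cb\}$.

\smallskip\noindent\emph{Addresses.}
Suppose that the prescribed product has the form considered in (A2). If $g$ has an address, the other element of its colour in that product receives the address that (A2) dictates. If not, we are extending at an element of colour $\Ca$ or $\Cb$, and $x$ and $xg$ receive $(\mu,0)$ and $(\mu,1)$ for a fresh name $\mu$. For all other prescribed products, each prescribed element of colour $\Cr$ or $\Cs$ receives a fresh name of its own and the integer $0$.

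\smallskip\noindent\emph{Tilings.}
The tilings for pairs with a fresh name are arbitrary, except in the following cases and their symmetric variants. In each, $c\,x=\Cr$ and $x$ has a fresh name.
\begin{itemize}
\item[(i)] The other factor $u$ of the prescribed product has colour $\Cs$. We require $\tau(x,u)$ to be the colour of that product.
\item[(ii)] We are extending, $c\,g=[\Cs d]$, and $c(xg)$ is a tile $t'$. As $g$ is not pending, $g=uv$ for unique $u,v$ with $c\,u=\Cs$ and $c\,v=d$. We require $t'\in\tau(x,u)\cdot d$.
\item[(iii)] We are splitting, $c\,x'=d$, $c\,g=[\Cr d]$, and $c(gu)$ is a tile $t'$ for some old $u$ of colour $\Cs$. As the task is unmet, $g$ is pending, so $u$ is unique by (A5). We require $t'\in\tau(x,u)\cdot d$.
\end{itemize}
At most one case occurs, and it constrains one position of one new tiling. The constraint can be met, because every tile occurs in a tiling, has a left and a lower neighbour there, and tilings can be translated.

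\smallskip\noindent\emph{Default colours.}
A new element $xu$ that is not prescribed receives
\begin{itemize}
\item the tile dictated by (A3), if $\{c\,x,c\,u\}=\{\Cr,\Cs\}$;
\item the colour $[\Cr d]$ or $[\Cs d]$, if $\{c\,x,c\,u\}$ is $\{\Cr,d\}$ or $\{\Cs,d\}$, respectively;
\item the colour $\Cj$ otherwise.
\end{itemize}
The same rule applies to $x'u$. The task is now met, and it remains to check (A1)--(A5) for products of two non-units, at least one of which is new.

\smallskip\noindent\emph{Two factors of basic colour.}
Default colours are never basic, and $xg$ in an extension is never a factor, by Lemma~\ref{lem:free}. So a new factor of basic colour is $x$ or $x'$. A product of two such factors is therefore the prescribed one, or it is a product $xu$ or $x'u$ with $u$ old that has been coloured by default. This gives (A1) for these products, and it gives (A2) and (A3) by the choice of addresses and by (i). It also shows that a new element has at most one factorisation into elements of basic colours. Among old elements only $g$ can gain such a factorisation, and it had none with the same colours because the task was unmet. So (A4) holds.

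\smallskip\noindent\emph{Other products.}
By Definition~\ref{def:tilemonoid}, (A1) can now fail only for a product $wv$ in which $c\,v=d$ and both $c\,w$ and $c(wv)$ are tiles. If $w$ is old, or is $x$ or $x'$, then $wv$ is the prescribed product or has default colour $\Cj$. So we may assume that $w$ has received a tile by default. By symmetry, $w=xu$ with $c\,x=\Cr$ and $c\,u=\Cs$. There are two cases.
\begin{itemize}
\item Let $v$ be old, so that $wv=x(uv)$. By (A1) in $S$, the colour of $uv$ is $\Cs$ or $[\Cs d]$. If it is $\Cs$, then $d=\Cb$, and (A2) and (A3) show that $c(wv)$ is the upper neighbour of $c\,w$ in a tiling. If it is $[\Cs d]$, then the default colour of $x(uv)$ would be $\Cj$. So we are extending and $uv=g$, and (ii) applies.
\item Let $v$ be new, so that $v=x'$ and $wv=gu$. The colour of $g=xx'$ is $\Cr$ or $[\Cr d]$. If it is $\Cr$, then $d=\Ca$, and (A2) and (A3) show that $c(wv)$ is the right neighbour of $c\,w$ in a tiling. If it is $[\Cr d]$, then (iii) applies.
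\end{itemize}
Thus (A1) holds.

\smallskip\noindent\emph{Pending elements.}
Let $h$ be pending in the enlarged structure. If $h$ is old, it was pending before, so we have not extended at $h$. Its products with $x$ and $x'$, where defined, then have default colour $\Cj$, and (A5) persists. If $h$ is new, it is prescribed, because a compound colour assigned by default comes with its factorisation. If $h=xg$ in an extension, there is nothing to check. If $h$ is $x$ or $x'$, all its products with elements of basic colour have colour $\Cj$, except possibly the prescribed one. Thus (A5) holds.
\end{proof}

\begin{prop}\label{prop:image}
If every tile of $T$ occurs in a tiling, then $Y_T$ is an image of a countable disjoint separation algebra.
\end{prop}
\begin{proof}
Start with the approximation $\{1,g_0\}$, where $c\,g_0=\Cj$. Each approximation has finitely many tasks, and a task once met remains met. An element of colour $[yd]$ ceases to be pending when its splitting task for $y$ and $d$ is met. Lemma~\ref{lem:step} therefore yields a chain of approximations in which every task is eventually met. Its union is a disjoint separation algebra. The colouring is onto by the extension tasks at $g_0$, and it preserves triples by (A1). Triples within $Z$ lift because all tasks are met, and those involving $\Ce$ lift because the colouring is onto.
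\end{proof}

For total monoids we add an absorbing element. Let $Y_T^\infty$ be $Y_T$ with a new element $\infty$, where $\infty$ is added to $y\cdot z$ for all $y,z\in Z$, and $y\cdot\infty=\infty\cdot y=\{\infty\}$ for all $y$. It is an abelian relational monoid by the proof of Lemma~\ref{lem:tileassoc}.

\begin{cor}\label{cor:total}
Let $T$ be any serial tile set.
\begin{enumerate}
\item If every tile occurs in a tiling, then $Y_T^\infty$ is an image of a total abelian monoid.
\item If there is no tiling, then the grid law of Lemma~\ref{lem:grid} fails in $\B^{Y_T^\infty}$.
\end{enumerate}
\end{cor}
\begin{proof}
(a) Take two copies of the algebra of Proposition~\ref{prop:image} and identify their units. Add an absorbing element of colour $\infty$ as the value of all undefined products. This is a total abelian monoid. The new triples $\infty\in y\cdot z$ with $y,z\in Z$ lift by choosing the factors in different copies, and those with a factor $\infty$ lift trivially.

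(b) Add $\infty$ to the value of each variable in the proof of Lemma~\ref{lem:grid}. The left-hand side still includes $T$, and the right-hand side is $\{\infty\}$.
\end{proof}

\section{Undecidability of Representation}\label{sec:main}

The two previous sections combine into the main theorem.

\begin{thm}\label{thm:main}
Let $\Lambda$ be any resource theory. It is undecidable, given a finite abelian relational monoid $Y$, whether $\B^Y$ satisfies $\Lambda$.
\end{thm}
\begin{proof}
Suppose first that $\Lambda$ holds for all separation algebras. Given a tile set $T$, compute $Y_U$ for each of the finitely many non-empty subsets $U\subseteq T$ that are serial under the induced relations. We claim that $T$ has a tiling if and only if some $\B^{Y_U}$ satisfies $\Lambda$.

If $T$ has a tiling, let $U$ be the set of tiles that occur in it. Then $\B^{Y_U}$ satisfies $\Lambda$ by Proposition~\ref{prop:image} and Lemma~\ref{lem:embed}. If $T$ has no tiling, then no $U$ has one. By Lemma~\ref{lem:grid} and Definition~\ref{def:theory}(a), each $\B^{Y_U}$ then refutes a member of $\Lambda$. This proves the claim, and a decision procedure would solve the tiling problem.

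If $\Lambda$ holds for all total abelian monoids, use $Y_U^\infty$ and Corollary~\ref{cor:total} instead.
\end{proof}

\begin{cor}\label{cor:rep}
It is undecidable whether a finite abelian relational monoid is an image of a partial monoid. The same holds for images of abelian partial monoids, of separation algebras, of total monoids and of total abelian monoids.
\end{cor}
\begin{proof}
Use the same reduction, with $Y_U^\infty$ in the last two cases. A tiling provides an image of the required kind. If there is no tiling, the grid laws and Lemma~\ref{lem:embed} exclude images of any partial monoid.
\end{proof}

Theorem~\ref{thm:main} does not follow from the undecidability of BI or of boolean BI~\cite{GJKR26,LG10}. Those logics are finitely axiomatised, so it is decidable whether a finite algebra satisfies all their theorems.

\section{Quantitative Convolution Algebras}\label{sec:weights}

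Finally we replace the booleans by a quantale $\calQ$ of weights. As in~\cite{DHS21}, the lattice operations on $\calQ^X$ are pointwise, and
\[
(f\ast g)\,x=\bigsqcup_{x\in y\cdot z}f\,y\cdot g\,z,\qquad
(f\backslash g)\,z=\bigsqcap_{x\in y\cdot z}f\,y\backslash g\,x .
\]
The Lawvere quantale and the quantales on the unit interval that are used there for durations and mean values are unital and linearly ordered.

\begin{prop}\label{prop:weights}
Let $\calQ$ be a linearly ordered unital quantale with $0\neq\top$. Let $\mathcal{K}$ be a class of partial monoids that contains all separation algebras or all total abelian monoids. Then the laws in $\sqcap,\sqcup,\ast,\backslash,/$ that hold in $\calQ^S$ for all $S\in\mathcal{K}$ form a resource theory.
\end{prop}
\begin{proof}
As $\calQ$ is unital, $\top\cdot\top=\top$ and $\top\backslash0=0=0/\top$. The functions with values in $\{0,\top\}$ therefore form a copy of $\B^S$ in $\calQ^S$. This gives Definition~\ref{def:theory}(b).

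For (a), make $S\times\calQ$ a resource semigroup by multiplying componentwise and letting $(x,q)\le(x',q')$ if $x=x'$ and $q'\le q$. For $f\in\calQ^S$ and $U\in\Up(S\times\calQ)$ put
\[
\widehat f=\{(x,q)\mid q\le f\,x\}\qquad\text{and}\qquad(\kappa\,U)\,x=\bigsqcup\{q\mid(x,q)\in U\}.
\]
Then $\kappa\,\widehat f=f$. The map $f\mapsto\widehat f$ preserves $\backslash$ by residuation, and binary joins by linearity. The map $\kappa$ preserves joins, and it preserves convolution by the distributivity laws of $\calQ$. It also preserves binary meets, because any two downward closed subsets of $\calQ$ are nested.

By induction, $\kappa(t(\widehat f_1,\dots,\widehat f_n))=t(f_1,\dots,f_n)$ for each side $t$ of a simple law. Since $\kappa$ is monotone, every simple law of $\Up(S\times\calQ)$ holds in $\calQ^S$.
\end{proof}

Theorems~\ref{thm:axioms} and~\ref{thm:main} thus apply to these laws. In the latter, $\B^Y$ may also be replaced by $\calQ^Y$, because $\calQ^Y$ contains a copy of $\B^Y$ and the proof of Lemma~\ref{lem:embed} works for any weights.

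\section{Conclusions}

Passing from partial to relational monoids preserves the quantale structure of convolution algebras, but loses laws. Among them are instances of Ramsey's theorem and, for every serial tile set that fails to tile the plane, a law that expresses this failure. As a consequence, neither BI nor any finite axiomatic extension of it is the logic of the resource semantics, and one cannot recognise effectively the finite relational monoids that obey the laws of partial ones.

Our results do not affect the soundness of BI, nor its completeness for ternary frames. They also leave room for complete calculi that name individual resources by labels or nominals~\cite{BV14}, and for infinite recursive axiomatisations of the kind obtained from games~\cite{HMV01}. Theorem~\ref{thm:axioms} explains why such devices are needed.

Two questions remain open. Theorem~\ref{thm:axioms} covers the incidence algebra of rational intervals, but our proof of Theorem~\ref{thm:main} does not, because it relies on leaving most products undefined. It would be interesting to know whether undecidability holds there too. Moreover, both the Schur laws and the grid laws use a residual. We do not know whether the fragment of BI without $\wand$ is complete for the resource semantics.

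\end{document}
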